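\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cF}{\widetilde{\mathcal{F}}}
\newcommand{\tE}{\widetilde{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lip}{\mathrm{Lip}}
\DeclareMathOperator{\osc}{osc}

\title{A Short Proof of Stable Lyapunov Spectrum Rigidity\\ on Nilmanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a nilmanifold Anosov map with one-dimensional stable bundle whose linear part is totally non-invertible and horizontally irreducible. Gu and Li proved that three properties of such a map are equivalent: having an invariant unstable bundle, being conjugate to the linear part, and having a single periodic stable exponent. We give a short proof, by averaging over preimages, rescaling, and taking a supremum over the deck group. We also show that one regularity endpoint in their statement has to be weakened.
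\end{abstract}

\section{Introduction}

An Anosov diffeomorphism of a nilmanifold is topologically conjugate to its linear part \cite{Fr,Ma}. For non-invertible Anosov maps this usually fails, because the unstable direction at a point may depend on the choice of a past orbit \cite{MP,Pr}. An, Gan, Gu and Shi \cite{AGGS} discovered that for irreducible non-invertible toral maps with one-dimensional stable bundle, the periodic stable exponents decide whether a conjugacy exists. Gu and Li \cite{GL} extended this to nilmanifolds. Related work on tori treats pairs of nonlinear maps \cite{GS} and maps derived from Anosov \cite{GX1,GX2}.

The purpose of this paper is to give a simpler proof of the theorem of Gu and Li. It is also simpler than the proof in \cite{AGGS} when the nilmanifold is a torus.

Throughout, $M=N/\Gamma$ is a nilmanifold, $f:M\to M$ is an Anosov map whose stable bundle $E^s$ is \emph{one-dimensional}, and $\Psi$ is the linear part of $f$. Exactly one eigenvalue $\lambda$ of $\Psi$ has modulus less than one, so the stable exponent of $\Psi$ is $\log|\lambda|$. The stable exponent of a point $p=f^n(p)$ is $\frac1n\log\|Df^n|_{E^s(p)}\|$. Conjugacies are not assumed to be homotopic to the identity.

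\subsection{Rigidity of the conjugacy}

Following \cite{GL}, call $\Psi$ \emph{totally non-invertible} if none of its eigenvalues is an algebraic unit. The first result contains \cite[Theorem 1.2]{GL}.

\begin{theorem}\label{thm:A}
Let $f$ be $C^1$ and let $\Psi$ be totally non-invertible. If $f$ is topologically conjugate to $\Psi$, then
\[
\tfrac1n\log\|Df^n|_{E^s(x)}\|\longrightarrow\log|\lambda|\qquad\text{uniformly in }x\in M.
\]
In particular, all periodic points have stable exponent $\log|\lambda|$.
\end{theorem}

The next result requires no condition on $\Psi$. Together with Theorem \ref{thm:A} it gives \cite[Corollary 1.4]{GL}.

\begin{theorem}\label{thm:B}
Let $f$ be $C^r$, $r>1$, and suppose that all periodic points have the same stable exponent. Then this exponent is $\log|\lambda|$, and every topological conjugacy from $f$ to $\Psi$ is $C^r$ along stable leaves.
\end{theorem}

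Call $\Psi$ \emph{horizontally irreducible} if the endomorphism it induces on the horizontal torus $N/[N,N]\Gamma$ has characteristic polynomial irreducible over $\mathbb{Q}$. This condition yields the converse of Theorem \ref{thm:A}, which is \cite[Theorem 1.5]{GL}.

\begin{theorem}\label{thm:C}
Let $f$ be $C^r$, $r>1$, and let $\Psi$ be horizontally irreducible. If all periodic points have the same stable exponent, then $f$ is topologically conjugate to $\Psi$.
\end{theorem}

\subsection{Rigidity of the unstable bundle}

The map $f$ is \emph{special} if it has an invariant unstable bundle on $M$. The link between this property and conjugacy was studied in \cite{AH,Su,MT}. We need the case $\dim E^s=1$ of \cite[Proposition 1.6]{GL}, and we reprove only that case.

\begin{proposition}\label{prop:special}
The map $f$ is special if and only if it is topologically conjugate to $\Psi$.
\end{proposition}

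These results combine into the main theorem of Gu and Li \cite[Corollary 1.8]{GL}. For $0<r\le\infty$, let $C^{r_*}$ mean $C^r$ if $r$ is not an integer or $r=\infty$, Lipschitz if $r=1$, and $C^{r-\eps}$ for every $\eps>0$ if $r\geq2$ is an integer.

\begin{corollary}[Main theorem]\label{cor:main}
Let $f$ be $C^{r+1}$, $r>0$, and let $\Psi$ be totally non-invertible and horizontally irreducible. The following are equivalent:
\begin{enumerate}
\item $f$ is special;
\item $f$ and $\Psi$ are topologically conjugate;
\item all periodic points of $f$ have the same stable exponent;
\item all periodic points of $f$ have stable exponent $\log|\lambda|$;
\item $f$ has an invariant unstable bundle of class $C^{r_*}$.
\end{enumerate}
When they hold, every conjugacy from $f$ to $\Psi$ is $C^{r+1}$ along stable leaves.
\end{corollary}

\begin{remark}
This differs from the statement in \cite{GL} at one point. For integers $r\geq2$, item 5 is asserted there with $C^{r-1+\Lip}$ in place of $C^{r-\eps}$. That assertion is false for every such $r$, already on $\T^3$; see Proposition \ref{prop:example}.
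\end{remark}

\subsection{Comparison with the earlier proofs}

The proof consists of three short arguments.

\emph{Averaging} proves Theorem \ref{thm:A}. The idea of comparing stable arcs with the same image under $f^n$ comes from \cite{AGGS}. There and in \cite{GL}, one preimage is steered close to a chosen periodic orbit. This needs an exponential rate of density of preimages, H\"older continuity of the conjugacy, and a metric adapted to the periodic data. We average over all preimages and need none of the three.

\emph{Rescaling} proves Theorem \ref{thm:B}. As in \cite{GG,AGGS,GL}, we use the Liv\v{s}ic metric on stable leaves and its invariance under unstable holonomy. We then observe that the failure of the conjugacy to be affine is bounded and is multiplied by $\lambda$ under the dynamics. So it vanishes, as in the uniqueness proof for Franks' semiconjugacy \cite{Fr}. This replaces both the quasi-isometry of the stable foliation and the propagation of a point of differentiability.

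\emph{A supremum over $\Gamma$} proves both Proposition \ref{prop:special} and Theorem \ref{thm:C} (Lemma \ref{lem:sup}). The device is familiar from proofs of the Gottschalk--Hedlund theorem \cite{GH}. In \cite{GL} the two results have separate proofs, one by growth estimates in $N$ and the other by an ordering argument and an induction on commutators.

No result of \cite{AGGS} or \cite{GL} is assumed. Apart from textbook material and a standard inequality for Euclidean lattices, we quote theorems of Sumi, Liv\v{s}ic, Green and Journ\'e, on which the proof in \cite{GL} also rests.

Section \ref{sec:pre} sets up the tools and proves Proposition \ref{prop:special}. Section \ref{sec:density} shows that preimages become dense. Section \ref{sec:rigidity} proves the three theorems and Corollary \ref{cor:main}. Section \ref{sec:example} contains the counterexample, which is not used elsewhere.

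\section{Preliminaries}\label{sec:pre}

The group $N$ is simply connected and nilpotent. We give it a right-invariant Riemannian metric, with distance $d$, so that the lattice $\Gamma$ acts on the right by isometries. For a bounded function $b$, put $\osc b=\sup b-\inf b$. All estimates $O(\cdot)$ and $o(\cdot)$ are uniform in the remaining variables.

\subsection{Anosov maps and their linear parts}

A $C^1$ local diffeomorphism $f$ of $M$ is an \emph{Anosov map} if a lift $F:N\to N$ has a uniformly hyperbolic splitting $TN=\tE^s\oplus\tE^u$. We fix such a lift. The \emph{linear part} is the automorphism $\Psi$ of $N$ determined by $F(x\gamma)=F(x)\Psi(\gamma)$ for $\gamma\in\Gamma$. It satisfies $\Psi\Gamma\subset\Gamma$, and the induced map of $M$ is also written $\Psi$.

The bundles $\tE^s$ and $\tE^u$ are tangent to continuous $F$-invariant foliations $\cF^s$ and $\cF^u$. Two points lie in one stable leaf exactly when $d(F^nx,F^ny)\to0$ as $n\to+\infty$, and in one unstable leaf exactly when this holds as $n\to-\infty$. If $f$ is $C^r$ with $r>1$, the leaves are uniformly $C^r$ and $\tE^s$ is H\"older. The stable bundle and foliation are always $\Gamma$-invariant, and $f$ is special when $\tE^u$ is $\Gamma$-invariant too. A curve tangent to $\tE^u$ shrinks under $F^{-n}$ and so stays in one leaf. Hence $f$ is special if and only if $\cF^u$ is $\Gamma$-invariant.

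\begin{theorem}[Sumi {\cite[Lemmas 1.3, 2.3, 5.4, 7.13]{Su}}]\label{thm:sumi}
The automorphism $\Psi$ is hyperbolic, and every point of $M$ is non-wandering for $f$. There is a homeomorphism $H$ of $N$ with $H\circ F=\Psi\circ H$ and $\sup_xd(Hx,x)<\infty$, such that $H$ and $H^{-1}$ are uniformly continuous.
\end{theorem}

Since $M$ is connected, the spectral decomposition \cite[Theorem 3.4.4]{AH} shows that $f$ is transitive.

\subsection{Conjugacy on the universal cover}

Let $N^s$ and $N^u$ be the subgroups whose Lie algebras are the stable and unstable subspaces of $D_e\Psi$. The distance
\begin{equation}\label{eq:dist}
d(\Psi^nz',\Psi^nz)=d(\Psi^n(z'z^{-1}),e)
\end{equation}
tends to $0$ as $n\to+\infty$ if $z'\in N^sz$, and tends to infinity otherwise. The same holds for $N^u$ as $n\to-\infty$. Therefore $H$ maps the leaves of $\cF^s$ and $\cF^u$ onto the cosets $N^sz$ and $N^uz$.

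In particular $N^s=\{g_t\}_{t\in\R}$ is a one-parameter group. We give it unit speed, so that $d(g_tz,z)\le|t|$, and we have $\Psi(g_t)=g_{\lambda t}$. In a nilpotent Lie algebra every subalgebra of codimension one is an ideal. So $N^u$ is the kernel of a homomorphism $\ell:N\to\R$ with $\ell(g_t)=t$. It is Lipschitz and satisfies $\ell\circ\Psi=\lambda\ell$. Define
\[
u=\ell\circ H,\qquad \delta_\gamma(x)=u(x\gamma)-u(x)-\ell(\gamma)\quad(\gamma\in\Gamma).
\]
The function $u$ is open and uniformly continuous, and $u\circ F=\lambda u$. Its level sets are the unstable leaves, and it maps each stable leaf homeomorphically onto $\R$. Since $u-\ell$ is bounded, $\delta_\gamma(x)=O(1)$.

For $n\geq0$, both $\Psi^n(H(x\gamma))$ and $\Psi^n(H(x)\gamma)$ lie within bounded distance of $F^n(x)\Psi^n(\gamma)$. Hence $H(x\gamma)\in N^sH(x)\gamma$, as observed in \cite{AGGS,GL}. Applying $\ell$ gives
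\begin{equation}\label{eq:defect}
H(x\gamma)=g_{\delta_\gamma(x)}H(x)\gamma .
\end{equation}
So $H$ commutes with $\Gamma$ exactly when all $\delta_\gamma$ vanish. In that case it descends to a conjugacy from $f$ to $\Psi$.

\begin{lemma}\label{lem:sup}
Let $\cF$ be $\cF^s$ or $\cF^u$. Suppose that every $\delta_\gamma$ is constant along the leaves of $\cF$, and that $\cF(x_0)\Gamma$ is dense in $N$ for some $x_0$. Then $H$ commutes with $\Gamma$.
\end{lemma}

\begin{proof}
The functions $\delta_\gamma$ are uniformly bounded and equicontinuous. So $b=\sup_\gamma\delta_\gamma$ is bounded, continuous, and constant along leaves. The function
\[
U(x)=u(x)+b(x)=\sup_{\gamma\in\Gamma}\big(u(x\gamma)-\ell(\gamma)\big)
\]
satisfies $U(x\gamma)=U(x)+\ell(\gamma)$. Therefore $b\circ F-\lambda b=U\circ F-\lambda U$ is $\Gamma$-invariant. It is also continuous and constant along leaves, so it is constant. As $F$ is onto, $\osc b=\osc(b\circ F)=|\lambda|\osc b$. Thus $b$ is constant, and $u=U-b$ satisfies $u(x\gamma)=u(x)+\ell(\gamma)$.
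\end{proof}

\subsection{Special Anosov maps}

We prove Proposition \ref{prop:special} in a more precise form.

\begin{proposition}\label{prop:descend}
The following are equivalent: {\rm(a)} $f$ is topologically conjugate to $\Psi$; {\rm(b)} $f$ is special; {\rm(c)} $H$ commutes with $\Gamma$. Moreover, if $\widehat H$ is a lift of any conjugacy from $f$ to $\Psi$, then $\Phi=\widehat H\circ H^{-1}$ satisfies $\Phi(g_tz)=g_{ct}\Phi(z)$ for some constant $c\neq0$.
\end{proposition}

\begin{proof}
We have already noted that (c) implies (a).

Assume (a). A lift $\widehat H$ of the conjugacy and its inverse are uniformly continuous. Also $\widehat H(x\gamma)=\widehat H(x)A(\gamma)$ for an automorphism $A$ of $\Gamma$, and $\widehat H$ conjugates $F$ to a map $z\mapsto\Psi(z)\gamma_0$. Distances between orbits of this map are again given by the right side of \eqref{eq:dist}. So $\widehat H$ maps the leaves of $\cF^s$ and $\cF^u$ onto the cosets $N^sz$ and $N^uz$. Right translations permute these cosets, and (b) follows.

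Assume (b). Then $\Gamma$ permutes the level sets of $u$, so each $\delta_\gamma$ is constant along unstable leaves. Let $x_0=H^{-1}(e)$, a fixed point of $F$, and let $S=u(x_0\Gamma)$. The group $\ell(\Gamma)$ is nonzero because $\Gamma$ is cocompact, and $u(x_0\gamma)=\ell(\gamma)+O(1)$. So $S$ meets every interval of some fixed length. Also $\lambda S\subset S$, because $F(x_0\Gamma)\subset x_0\Gamma$. Hence $S$ is dense in $\R$, and $\cF^u(x_0)\Gamma=u^{-1}(S)$ is dense in $N$. Lemma \ref{lem:sup} gives (c).

Finally, $\Phi$ permutes the cosets of $N^s$ and those of $N^u$. So $\Phi(g_tz)=g_{c(z,t)}\Phi(z)$, where $c(z,t)=\ell\Phi(g_tz)-\ell\Phi(z)$ depends only on $\ell(z)$ and $t$. By (c), it is $\Gamma$-invariant in $z$, and $\ell(\Gamma)=S$ is dense. Thus $c(z,t)$ is independent of $z$. It is then additive in $t$, hence linear by continuity, and it is nonzero because $\Phi$ is injective.
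\end{proof}

\subsection{Lengths of stable arcs}

Fix any continuous norm on $E^s$ and lift it to $N$. Let $L(z,t)$ be the length of the stable arc from $H^{-1}(z)$ to $H^{-1}(g_tz)$, taken with the sign of $t$. It is continuous and increasing in $t$, and
\begin{equation}\label{eq:cocycle}
L(z,s+t)=L(z,s)+L(g_sz,t).
\end{equation}
The map $F$ sends the arc measured by $L(z,t)$ onto the arc measured by $L(\Psi z,\lambda t)$.

\begin{lemma}\label{lem:length}
The function $L$ has the following properties.
\begin{enumerate}
\item For $|t|\geq1$, the ratio $L(z,t)/t$ lies between two positive constants.
\item $L(\cdot,1)$ is uniformly continuous on $N$.
\item $L(z\gamma,t)=L(z,t)+O(1)$ for $\gamma\in\Gamma$. The error is zero if $H$ commutes with $\Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Orient the stable leaves by increasing $u$. This orientation is continuous, and it is $\Gamma$-invariant because $\delta_\gamma$ is bounded. So the unit speed flow $\phi_s$ along stable leaves is the lift of a continuous flow on the compact manifold $M$. The function $L(Hx,\cdot)$ is the inverse of
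\[
s\longmapsto a(x,s)=u(\phi_sx)-u(x).
\]
For $s$ in a bounded interval, $a$ is bounded and uniformly continuous. For $s>0$ we have $\inf_xd(\phi_sx,x)>0$ by compactness. Since $H^{-1}$ is uniformly continuous, it follows that $m(s):=\inf_xa(x,s)>0$.

Choose $s_0>0$ such that $|a(x,s)|<1$ for $|s|\le s_0$. As $a$ is additive along orbits of $\phi$, the ratio $a(x,s)/s$ lies between two positive constants for $|s|\geq s_0$. This proves item 1.

Let $\eps>0$ and $s=L(Hx,1)$. If $d(x,y)$ is small enough, independently of $x$, then $|a(y,s)-1|<m(\eps)$. Hence $|L(Hy,1)-s|<\eps$, which proves item 2.

Let $x=H^{-1}(z)$ and $y=H^{-1}(g_tz)$. The arc from $x\gamma$ to $y\gamma$ has the same signed length as the arc from $x$ to $y$. By \eqref{eq:defect}, this says that
\[
L(z,t)=L\big(z\gamma,t+\delta_\gamma(y)\big)-L\big(z\gamma,\delta_\gamma(x)\big).
\]
Item 3 now follows from \eqref{eq:cocycle}, because $L(\cdot,s)$ is bounded for bounded $s$.
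\end{proof}

\section{Density of preimages}\label{sec:density}

The group $\Gamma^{(n)}=\Psi^{-n}\Gamma$ contains $\Gamma$ with finite index. Put $\eps_n=\sup_{z\in N}d(z,\Gamma^{(n)})$.

\begin{lemma}\label{lem:dense}
If $\Psi$ is totally non-invertible, then $\eps_n\to0$. In fact $\eps_n=O(2^{-n/\dim N})$.
\end{lemma}

\begin{proof}
First let $A$ be a nonsingular integer $k\times k$ matrix with no algebraic unit among its eigenvalues, and let $B$ be its transpose. For $0\neq v\in\Z^k$, let $v,Bv,\dots,B^{j-1}v$ be a basis of the smallest $B$-invariant subspace $V$ containing $v$. This subspace is rational, so $B|_V$ has an integer characteristic polynomial and $|\det B|_V|\geq2$. For $w=B^nv$ we get
\[
2^n\le|\det B|_V|^n\,\|v\wedge\dots\wedge B^{j-1}v\|=\|w\wedge\dots\wedge B^{j-1}w\|\le C\|w\|^k,
\]
where $C$ depends only on $B$. If all nonzero vectors of a lattice in $\R^k$ have length at least $R$, then its dual lattice is $k/(2R)$-dense \cite{Ba}. The dual of $B^n\Z^k$ is $A^{-n}\Z^k$, which is therefore $O(2^{-n/k})$-dense.

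Now let $N=N_1\supset\dots\supset N_{s+1}=\{e\}$ be the lower central series. The image of $\Gamma\cap N_i$ is a lattice in the vector group $N_i/N_{i+1}$ \cite[Chapter II]{Ra}, and $\Psi$ acts there by a matrix $A$ as above. So each $z_i\in N_i$ can be written as $y_iz_{i+1}\gamma_i$, with $d(y_i,e)=O(2^{-n/\dim N})$, $z_{i+1}\in N_{i+1}$ and $\gamma_i\in\Gamma^{(n)}$. Thus each $z\in N$ equals $y_1\cdots y_s\gamma_s\cdots\gamma_1$, and $d(z,\Gamma^{(n)})\le\sum_id(y_i,e)$.
\end{proof}

\begin{remark}
Only $\eps_n\to0$ is used below. The rate, which holds whatever the dimension of $N^s$, recovers the exponential density in \cite[Theorem 1.1]{GL}. Indeed, the $n$-th preimages of a point of $M$ form a set $z\Gamma^{(n)}/\Gamma$ with $z$ in a fixed compact set, and left translations by such $z$ are uniformly Lipschitz.
\end{remark}

\section{Conjugacy and stable Lyapunov exponents}\label{sec:rigidity}

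Write $\theta(x)=\log\|Df|_{E^s(x)}\|$ for the Riemannian norm. We identify functions on $M$ with $\Gamma$-invariant functions on $N$.

\subsection{Conjugacy implies constant stable exponent}

\begin{proof}[Proof of Theorem \ref{thm:A}]
By Proposition \ref{prop:descend}, $H$ commutes with $\Gamma$. So $\chi=\theta\circ H^{-1}$ is continuous and $\Gamma$-invariant. Let $\omega$ be its modulus of continuity, and put $S_n(z)=\sum_{j=0}^{n-1}\chi(\Psi^jz)$. We must show that $S_n(z)=n\log|\lambda|+o(n)$.

Define $L$ using the Riemannian norm. For $0\le t\le1$,
\[
|S_n(g_tz)-S_n(z)|\le\sum_{j=0}^{n-1}\omega(|\lambda|^j)=o(n).
\]
So $F^n$ multiplies the length $L(z,1)$ by $e^{S_n(z)+o(n)}$, and Lemma \ref{lem:length}(1) gives
\begin{equation}\label{eq:birkhoff}
\log|L(\Psi^nz,\lambda^n)|=S_n(z)+o(n).
\end{equation}

Consider the averages
\[
\chi_m(z)=\frac1{[\Gamma^{(m)}:\Gamma]}\sum_{\gamma\Gamma\in\Gamma^{(m)}/\Gamma}\chi(z\gamma).
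\]
Each $\chi_m$ is right-$\Gamma^{(m)}$-invariant. It has modulus of continuity $\omega$, because right translations are isometries. Hence $|\chi_m(z)-\chi_m(e)|\le\omega(\eps_m)$, which tends to $0$ by Lemma \ref{lem:dense}.

By Lemma \ref{lem:length}(3), the left side of \eqref{eq:birkhoff} is unchanged when $z$ is replaced by $z\gamma$ with $\gamma\in\Gamma^{(n)}$. Average over $\Gamma^{(n)}/\Gamma$. Since $\Psi^j$ maps this set onto $\Gamma^{(n-j)}/\Gamma$ with fibers of equal size, we obtain
\[
\log|L(\Psi^nz,\lambda^n)|=\sum_{j=0}^{n-1}\chi_{n-j}(\Psi^jz)+o(n)=c_n+o(n),\qquad c_n:=\sum_{m=1}^n\chi_m(e).
\]
So every stable arc on which $u$ varies by $|\lambda|^n$ has length $e^{c_n+o(n)}$. The fixed arc measured by $L(e,1)$ contains $\lfloor|\lambda|^{-n}\rfloor$ consecutive arcs of this kind, and is covered after adding one more. Hence $c_n=n\log|\lambda|+o(n)$, and \eqref{eq:birkhoff} finishes the proof.
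\end{proof}

\subsection{Smoothness of the conjugacy along stable leaves}

We use the theorem of Liv\v{s}ic \cite{Li}, \cite[Theorem 19.2.1]{KH}. Its usual proof does not need invertibility; see \cite{CM} for the version stated here.

\begin{theorem}[Liv\v{s}ic]\label{thm:livsic}
If a H\"older function has zero sum over each periodic orbit of a transitive Anosov map $f:M\to M$, then it equals $\varphi\circ f-\varphi$ for some H\"older function $\varphi$ on $M$.
\end{theorem}

\begin{theorem}\label{thm:affine}
Let $f$ be $C^r$, $r>1$, and suppose that all periodic points have stable exponent $c$. Then $c=\log|\lambda|$, and there is a continuous norm on $E^s$ for which $L(z,t)=t$ for all $z$ and $t$. Moreover, $u$ and $H$ are uniformly $C^r$ along stable leaves, with nonzero derivative.
\end{theorem}

\begin{proof}
Write $\theta-c=\varphi\circ f-\varphi$ by Theorem \ref{thm:livsic}, and define $L$ using the norm $e^{-\varphi}\|\cdot\|$. In this norm $F$ multiplies all stable lengths by $e^c$.

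\emph{Step 1: scaling.} We have $|L(\Psi^nz,1)|=e^{nc}|L(z,\lambda^{-n})|$. By Lemma \ref{lem:length}(1), this forces $e^c=|\lambda|$. Thus
\begin{equation}\label{eq:scale}
L(\Psi z,\lambda t)=\lambda L(z,t).
\end{equation}

\emph{Step 2: $L(wz,t)=L(z,t)$ for $w\in N^u$.} Since $L(z,t)=-L(g_tz,-t)$ and $N^u$ is normal, we may assume $t>0$. Take $n$ even and cut $[0,t]$ into steps of size $\tau=\lambda^n$. By \eqref{eq:cocycle} and \eqref{eq:scale},
\[
L(z,t)=\tau\sum_{0\le j<t/\tau}L\big(\Psi^{-n}(g_{j\tau}z),1\big)+O(\tau).
\]
The elements $g_swg_{-s}$ with $0\le s\le t$ form a compact subset of $N^u$. So by \eqref{eq:dist}, $d(\Psi^{-n}(g_swz),\Psi^{-n}(g_sz))\to0$ uniformly in $s\in[0,t]$. By Lemma \ref{lem:length}(2), the right sides for $z$ and for $wz$ have the same limit as $n\to\infty$.

\emph{Step 3: $L$ is linear.} Put $\Delta(z,t)=L(z,t)-L(e,t)$. Since $\Gamma$ is cocompact, each $z$ can be written as $wg_s\gamma$ with $w\in N^u$, $\gamma\in\Gamma$ and $s=O(1)$. Lemma \ref{lem:length}(3), Step 2 and \eqref{eq:cocycle} give
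\[
\Delta(z,t)=L(g_s,t)-L(e,t)+O(1)=L(g_t,s)-L(e,s)+O(1)=O(1).
\]
But \eqref{eq:scale} gives $\sup|\Delta|=|\lambda|\sup|\Delta|$. Hence $\Delta=0$. Now \eqref{eq:cocycle} says that $L(e,\cdot)$ is additive, so $L(z,t)$ is a fixed positive multiple of $t$. After adding a constant to $\varphi$, we have $L(z,t)=t$.

\emph{Step 4: regularity.} By Step 3, the derivative of $u$ with respect to Riemannian arc length on a stable leaf is $e^{-\varphi}$. On the leaf of $x$ we have $H(y)=g_{u(y)-u(x)}H(x)$. It remains to recall the standard reason why $\varphi$ is uniformly $C^{r-1}$ along stable leaves.

Use arc length parameters centered at the points $F^jx$. Then $F^j$ becomes a map $F_j:[-1,1]\to\R$ fixing $0$, and $\theta$ on the leaf of $F^jx$ becomes a function $\theta_j$ of bounded $C^{r-1}$ norm. With $\eta_j=\theta_j\circ F_j-\theta_j(0)$, we have
\[
\varphi(x)-\varphi=\sum_{j\geq0}\eta_j,\qquad F_n'=F_n'(0)\exp\sum_{j<n}\eta_j .
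\]
The derivatives $F_j'$ decay exponentially, so $\eta_j$ decays exponentially in $C^q$ for $0<q\le\min\{1,r-1\}$. Suppose it does so for some $q\le r-2$. By the second formula, $F_j$ decays exponentially in $C^{q+1}$, and then so does $\eta_j$. By induction, the series converges in $C^{r-1}$, uniformly in $x$.
\end{proof}

Theorem \ref{thm:B} follows. Indeed, by Proposition \ref{prop:descend}, any conjugacy lifts to $\Phi\circ H$ with $\Phi$ affine on each coset $N^sz$.

\subsection{Constant stable exponent implies conjugacy}

\begin{theorem}[Green \cite{AGH}]\label{thm:green}
If a one-parameter subgroup of $N$ has dense image in the horizontal torus, then it has dense image in $N/\Gamma$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:C}]
For $y\in\cF^s(x)$, Theorem \ref{thm:affine} says that $u(y)-u(x)$ is the signed length of the arc from $x$ to $y$ in a $\Gamma$-invariant norm. So $u(y\gamma)-u(x\gamma)=u(y)-u(x)$, and each $\delta_\gamma$ is constant along stable leaves.

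The closure of the image of $N^s$ in the horizontal torus is an invariant subtorus. It is nontrivial because $[N,N]\subset\ker\ell$, so by irreducibility it is the whole torus. By Theorem \ref{thm:green}, $N^s\Gamma$ is dense in $N$. For $x_0=H^{-1}(e)$, formula \eqref{eq:defect} gives $H(\cF^s(x_0)\Gamma)=N^s\Gamma$. Thus $\cF^s(x_0)\Gamma$ is dense, and Lemma \ref{lem:sup} applies.
\end{proof}

\subsection{Proof of the main theorem}

The regularity in item 5 comes from Journ\'e's lemma \cite{Jo}; see also \cite[Chapter 3]{KN}.

\begin{theorem}[Journ\'e]\label{thm:journe}
Let $q>1$ be a non-integer. Consider two continuous transverse foliations of complementary dimensions with uniformly $C^q$ leaves. A function that is uniformly $C^q$ along the leaves of both is $C^q$.
\end{theorem}

\begin{proof}[Proof of Corollary \ref{cor:main}]
Proposition \ref{prop:special} gives $1\Leftrightarrow2$, Theorem \ref{thm:A} gives $2\Rightarrow4$, and Theorem \ref{thm:C} gives $3\Rightarrow2$. The implications $4\Rightarrow3$ and $5\Rightarrow1$ are trivial. The last assertion is Theorem \ref{thm:B}.

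It remains to deduce item 5 from items 1--4. The function $u$ is constant along unstable leaves and, by Theorem \ref{thm:affine}, uniformly $C^{r+1}$ along stable leaves with nonzero derivative. By Theorem \ref{thm:journe}, $\tE^u=\ker du$ is $C^q$ for every non-integer $q\in(0,r]$. This settles all cases except $r=1$.

For $r=1$ we use the usual bunching estimate. Trivialize $TN$ by right translations, and let $\Theta$ be the modulus of continuity of the $\Gamma$-invariant hyperplane field $\tE^u$. By Theorem \ref{thm:affine}, $\|DF^n|_{\tE^s}\|$ is comparable to $|\lambda|^n$. So $F^{-n}$ has a Lipschitz constant $\Lambda=C|\lambda|^{-n}>1$. The action of $D_xF^n$ on hyperplanes has derivative at $\tE^u(x)$ of norm
\[
O\big(\|DF^n|_{\tE^s}\|\cdot\|(DF^n|_{\tE^u})^{-1}\|\big)=o(|\lambda|^n).
\]
Fix $n$ so that this is less than $1/(3\Lambda)$. As $DF^n$ is Lipschitz, invariance of $\tE^u$ gives
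\[
\frac{\Theta(\eps)}{\eps}\le\frac12\,\frac{\Theta(\Lambda\eps)}{\Lambda\eps}+C'
\]
for all small $\eps$. Iterating shows that $\Theta(\eps)/\eps$ is bounded, so $\tE^u$ is Lipschitz.
\end{proof}

\section{A counterexample at integer regularity}\label{sec:example}

\begin{proposition}\label{prop:example}
For each integer $r\geq2$ there is a special $C^{r+1}$ Anosov map of $\T^3$, with one-dimensional stable bundle and irreducible, totally non-invertible linear part, whose unstable bundle is not $C^{r-1+\Lip}$.
\end{proposition}

\begin{proof}
Put $k=r+1$. We create a resonance of order $k$ at a fixed point, use it to bend the unstable bundle by $C^k$-small perturbations, and apply Baire's theorem.

\emph{A resonant map.} Let $A$ be the companion matrix of $t(t-3)(t-5)-2$. Its eigenvalues $\lambda\in(0,1)$, $\mu_1\in(2,3)$ and $\mu_2\in(5,6)$ have product $2$. So $A$ is irreducible and totally non-invertible, and $\mu:=\lambda^{1-r}\geq\mu_1\mu_2/2>\mu_2$. In eigencoordinates, change $A$ in a small neighborhood of $0$ to the smooth map
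\[
f_0(x,y,z)=\big(\lambda x,\ \mu_1y+\alpha(y)\beta(x,z),\ \mu_2z\big).
\]
Here $\alpha$ and $\beta$ have small supports, $0\le\beta\le1$ and $2\le\mu_1+\alpha'\le\mu$. Near $0$ we require $\beta=1$ and $\alpha(y)=(\mu-\mu_1)y$.

The derivative of $f_0$ is triangular. It preserves and uniformly expands $\ker dx$, and $f_0^*dx=\lambda\,dx$. So $f_0$ is a special Anosov map with $E^u=\ker dx$. Also $\|Df_0^n\|=O(\mu^n)$.

The vector field $Y=x^ry\,\partial_x$ is invariant under $D_0f_0$, because $\lambda^{r-1}\mu=1$. If $f_0^n(q)=0$, put $T=D_qf_0^n$ and $Y_q=T^{-1}\circ Y\circ T$. This homogeneous polynomial field of degree $k$ is independent of the choice of $n$, and
\begin{equation}\label{eq:Y}
Y_{f_0(q)}\circ D_qf_0=D_qf_0\circ Y_q .
\end{equation}
The vector $T^{-1}\partial_x$ lies in $E^s(q)$ and has $dx$-component $\lambda^{-n}$, so its norm is $O(\lambda^{-n})$. Hence the coefficients of $Y_q$ are $O(\lambda^{rn}\mu^n\lambda^{-n})=O(1)$, uniformly in $q$.

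\emph{The perturbation.} Fix a positive integer $K$ and let $Q=f_0^{-K^2}(0)$. For $q\in Q$, let $n(q)$ be the least $n\geq0$ with $f_0^n(q)=0$, and put $c_q=K-n(q)/K$. Then $|c_q-c_{f_0(q)}|\le1/K$. Take a smooth function $\rho$ equal to $1$ near $0$ and to $0$ on $[1/2,\infty)$. Put $\rho_\eps(\xi)=\rho(|\xi|^\eps)$. As $\eps\to0$, its support shrinks to $0$, and $D^j\rho_\eps(\xi)=O(\eps|\xi|^{-j})$ for $1\le j\le k$.

Let $h_\eps(q+\xi)=q+\xi+c_q\rho_\eps(\xi)Y_q(\xi)$ near each $q\in Q$, and let $h_\eps$ be the identity elsewhere. For fixed $K$ and $\eps\to0$, the smooth maps $h_\eps$ tend to the identity in $C^{k-1}$, and
\[
D^kh_\eps(q+\xi)=c_q\rho_\eps(\xi)D^kY_q+o(1).
\]
So $f_\eps=h_\eps^{-1}\circ f_0\circ h_\eps$ tends to $f_0$ in $C^{k-1}$. It equals $f_0$ outside shrinking neighborhoods of $Q$, since $c_q\neq0$ implies $f_0^{-1}(q)\subset Q$.

In these neighborhoods write $f_\eps(q+\xi)=f_0(q)+\xi'$. The ratio $|\xi'|/|\xi|$ stays between positive constants, so $\rho_\eps(\xi')=\rho_\eps(\xi)+O(\eps)$. Differentiating $h_\eps\circ f_\eps=f_0\circ h_\eps$ a total of $k$ times and using \eqref{eq:Y}, we get
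\[
(D^kf_\eps-D^kf_0)(q+\xi)=(c_q-c_{f_0(q)})\,\rho_\eps(\xi)\,D_qf_0\circ D^kY_q+o(1).
\]
Thus $\|f_\eps-f_0\|_{C^k}\le C/K$ for small $\eps$, with $C$ independent of $K$.

Near $0$, the unstable bundle of $f_\eps$ is $\ker d(x+Kx^ry)$. On the $x$-axis this is $\ker(dx+Kx^r\,dy)$. Letting $K\to\infty$, we see that $f_0$ is a $C^k$ limit of smooth conjugates of itself whose unstable bundles have $C^{r-1+\Lip}$ norms tending to infinity. (We regard a bundle as a field of orthogonal projections.) The same is then true of every smooth conjugate of $f_0$.

\emph{Baire's theorem.} Take the conjugates of $f_0$ by smooth diffeomorphisms homotopic to the identity, and let $\mathcal X$ be their closure within the open set of $C^k$ Anosov maps. This is a Baire space. By the cone criterion, the unstable bundle of the lift depends continuously on the map, at each point. So every $f\in\mathcal X$ is special, with linear part $A$. By the Arzel\`a--Ascoli theorem, the sets
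\[
\{f\in\mathcal X:\ \|E^u_f\|_{C^{r-1+\Lip}}\le R\},\qquad R=1,2,\dots,
\]
are closed. We have just shown that they have empty interior. Hence some $f\in\mathcal X$ lies in none of them.
\end{proof}

\end{document}
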